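\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\numberwithin{equation}{section}

\def\C{\mathbb{C}}
\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\P{\mathbb{P}}
\def\OO{\mathcal{O}}
\def\II{\mathcal{I}}
\def\GL{\mathrm{GL}}
\def\PGL{\mathrm{PGL}}
\def\SL{\mathrm{SL}}
\def\A{\mathrm{A}}
\def\SS{\mathrm{S}}
\def\Aut{\mathrm{Aut}}
\def\Sym{\mathrm{Sym}}
\def\lct{\mathrm{lct}}
\def\le{\leqslant}
\def\ge{\geqslant}

\title{Exceptional quotient singularities without classification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Cheltsov and Shramov characterized exceptional quotient singularities of
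dimension at most five in terms of primitivity and semi-invariants. We give a
short proof of their theorem that does not use the classification of primitive
linear groups of degrees four and five.
\end{abstract}

\maketitle

\tableofcontents

The ground field is $\C$ throughout.

\section{Introduction}
\label{section:intro}

Let $G\subset\GL_{n+1}(\C)$ be a finite group, where $n\ge 1$, and let
$\bar{G}$ be its image in $\PGL_{n+1}(\C)$. Denote by $\lct(\P^n,\bar{G})$ the
supremum of those $\lambda\in\Q$ for which $(\P^n,\lambda D)$ is log canonical
whenever $D$ is an effective $\bar{G}$-invariant $\Q$-divisor of degree $n+1$.
This is the algebraic form of Tian's $\alpha$-invariant. It is closely tied to
the following property of the singularity $\C^{n+1}/G$.

\begin{definition}[{\cite[Definition~1.5]{Sh00}}]
A Kawamata log terminal germ $(X\ni O)$ is \emph{exceptional} if no log
canonical pair $(X,B)$ with $B$ an effective $\Q$-divisor has two different
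exceptional divisors of discrepancy $-1$.
\end{definition}

A \emph{reflection} is a non-identity element of $G$ that fixes a hyperplane of
$\C^{n+1}$ pointwise. A \emph{semi-invariant} is a form of positive degree that
spans a $G$-invariant line. The group $G$ is \emph{primitive} if $\C^{n+1}$ is
not a direct sum of two or more non-zero subspaces permuted by $G$; in
particular, primitive groups are irreducible.

For groups without reflections, Markushevich and Prokhorov \cite{MP99} showed
that if $n\le 2$, then exceptionality amounts to the absence of semi-invariants
of degree at most $n+1$. Prokhorov \cite{Pr00} showed that it forces
primitivity for every $n$. Our subject is the following result of Cheltsov and
Shramov.

\begin{theorem}[{\cite[Theorem~1.22]{CS11}}]
\label{theorem:main}
If $n\le 4$ and $G$ contains no reflections, then each of the conditions below
implies the other two:
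\begin{itemize}
\item[(A)] $\C^{n+1}/G$ is an exceptional singularity;
\item[(B)] $\lct(\P^n,\bar{G})\ge (n+2)/(n+1)$;
\item[(C)] $G$ is primitive, and all its semi-invariants have degree greater
than $n+1$.
\end{itemize}
\end{theorem}

\begin{proof}
Lemmas~\ref{lemma:B-A} and~\ref{lemma:A-C} give
(B)$\Rightarrow$(A)$\Rightarrow$(C). The implication (C)$\Rightarrow$(B) is
Corollary~\ref{corollary:n-2} for $n\le 2$, Theorem~\ref{theorem:n-3} for
$n=3$, and Theorem~\ref{theorem:n-4} for $n=4$.
\end{proof}

The difficulty lies in (C)$\Rightarrow$(B) for $n=3$ and $n=4$. In \cite{CS11}
it is handled by finding all groups that satisfy (C). This takes the
classifications of primitive subgroups of $\SL_4(\C)$ and $\SL_5(\C)$ by
Blichfeldt \cite{Bl17} and Brauer \cite{Br67}, an examination of the invariants
of the groups on both lists, and a study of the Horrocks--Mumford group.

The proof below uses none of this; the only finite groups that have to be known
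by name are the subgroups of $\PGL_2(\C)$. If (C) holds and (B) fails, then
primitivity yields a $\bar{G}$-invariant minimal log canonical center $S$. For
$n=3$ the essential case is a sextic curve of genus $3$, and its Weierstrass
points produce a semi-invariant quartic. For $n=4$ the orthogonality relation
at one element of order $5$ forbids certain representations of dimension at
most $3$ (Lemma~\ref{lemma:small}). Such a representation is found among the
equations of $S$ or their syzygies, unless $S$ is an elliptic ruled surface,
and in that case $G$ has a semi-invariant quintic.

The plan of studying a minimal center by vanishing, subadjunction and
Riemann--Roch is taken from \cite{CS11}. So are the numerical computation for
surfaces and the idea of letting $\bar{G}$ act on the base and the fibers of
the ruling. The sextic surfaces met in Lemma~\ref{lemma:sextic} are also
treated, in connection with weak exceptionality, in \cite{CS14}. Other borrowed
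arguments are credited where they occur. No result of these papers is assumed.

Section~\ref{section:preliminaries} lists the general theorems that we quote
and describes normal subgroups of $\bar{G}$. Section~\ref{section:criterion}
proves the two easy implications and constructs $S$. Sections~\ref{section:4}
and~\ref{section:5} show that $S$ cannot exist in $\P^3$ and $\P^4$.

We put $V=\C^{n+1}$. We write $\Z_m$, $\SS_m$ and $\A_m$ for cyclic, symmetric
and alternating groups, $2.\A_5$ for the binary icosahedral group, and $H$ for
the hyperplane class on a subvariety of $\P^n$.

\section{Preliminaries}
\label{section:preliminaries}

Our terminology for pairs is that of \cite{KM98}, including the abbreviations
lc, klt and plt. The log discrepancy of a divisor is its discrepancy plus one.
A \emph{center} of an lc pair is the image of a divisor of log discrepancy $0$,
and it is \emph{minimal} if it contains no other center. We need Nadel
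vanishing, Kawamata's subadjunction, inversion of adjunction and Mumford's
regularity theorem in the following forms.

\begin{theorem}[{\cite[Theorem~9.4.8]{La04}}]
\label{theorem:Nadel}
Let $(\P^n,D)$ be an lc pair with $D$ effective and $\deg D<n+2$. Let $Z$ be
the union of its centers with the reduced structure, so that $\II_Z$ is the
multiplier ideal of $D$. Then $H^i(\II_Z(k))=0$ for all $i\ge 1$ and $k\ge 1$.
\end{theorem}

\begin{theorem}[{\cite[Proposition~1.5]{Ka97}, \cite[Theorem~1]{Ka98}}]
\label{theorem:Kawamata}
Let $(\P^n,D)$ be an lc pair with $D$ effective. Its minimal centers are
pairwise disjoint, normal, and have rational singularities. For each minimal
center $S$ and each rational $\epsilon>0$, the class
$(\deg D-n-1+\epsilon)H-K_S$ is $\Q$-linearly equivalent to an effective
$\Q$-divisor.
\end{theorem}

\begin{theorem}[{\cite[Theorem~5.50]{KM98}}]
\label{theorem:inversion}
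Let $F$ be a smooth prime divisor on a smooth variety $U$, and let $B$ be an
effective $\Q$-divisor whose support does not contain $F$. If $(F,B|_F)$ is
klt, then $(U,F+B)$ is plt near $F$.
\end{theorem}

\begin{theorem}[{\cite[Theorem~1.8.3]{La04}}]
\label{theorem:Mumford}
If a coherent sheaf $\mathcal{F}$ on $\P^n$ satisfies
$H^i(\mathcal{F}(m-i))=0$ for all $i\ge 1$, then the multiplication
$V^*\otimes H^0(\mathcal{F}(m))\to H^0(\mathcal{F}(m+1))$ is surjective.
\end{theorem}

\begin{remark}[{see \cite[\S VII.4]{Mi95}}]
\label{remark:Wronskian}
Let $L$ be a divisor on a smooth projective curve $S$ with $h^0(L)=r\ge 1$. The
Wronskian of a basis of $H^0(L)$ defines a divisor in $|rL+\binom{r}{2}K_S|$.
It does not depend on the basis, so it is preserved by every automorphism of
$S$ that preserves the class of $L$.
\end{remark}

Besides the orthogonality relations, we use the following textbook facts. The
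second one is due to Burnside.

\begin{theorem}[{\cite[2.30, 3.12, 3.8, 6.14]{Is76}}]
\label{theorem:characters}
Let $W$ be an irreducible representation of a finite group $\Gamma$.
\begin{itemize}
\item[(i)] The index of the center of $\Gamma$ is divisible by $\dim W$ and is
at least $(\dim W)^2$.
\item[(ii)] If the size of the conjugacy class of $\gamma\in\Gamma$ is coprime
to $\dim W$, then $\gamma$ acts on $W$ as a scalar or with trace zero.
\item[(iii)] If $\Gamma$ is nilpotent, then it acts by monomial matrices in
some basis of $W$.
\end{itemize}
\end{theorem}

Conditions (B) and (C) depend on $\bar{G}$ alone. So, in proving
(C)$\Rightarrow$(B), we always take $G$ to be the full preimage of $\bar{G}$ in
$\SL_{n+1}(\C)$. The preimage in $G$ of a subgroup $N\subseteq\bar{G}$ is
denoted by $\hat{N}$. For the rest of this section, suppose that $n\in\{3,4\}$
and that (C) holds.

\begin{lemma}
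\label{lemma:normal}
Let $N$ be a non-trivial normal subgroup of $\bar{G}$.
\begin{itemize}
\item[(i)] The group $\hat{N}$ is irreducible on $V$. Hence $N$ is not cyclic,
$n+1$ divides $|N|$, and $|N|\ge 16$.
\item[(ii)] If $\bar{G}/N$ is cyclic, then $\hat{N}$ has no non-zero invariant
of degree $n+1$.
\item[(iii)] The group $N$ does not embed into $\PGL_2(\C)$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) We use Clifford's argument. The group $G$ permutes the $\hat{N}$-isotypic
components of $V$, so there is only one of them. Thus $V\cong T\otimes\C^m$ for
an irreducible representation $T$ of $\hat{N}$, and $\dim T>1$ because
$\hat{N}$ is not scalar. If $m>1$, then $n=3$ and $\dim T=m=2$. In this case
the two-dimensional $\hat{N}$-invariant subspaces are the subspaces
$T\otimes v$. They are permuted by $G$ and sweep out a quadric, contrary
to~(C). So $m=1$. If $N$ were cyclic, then $\hat{N}$ would be abelian. The
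other assertions follow from Theorem~\ref{theorem:characters}(i).

(ii) Otherwise the cyclic group $G/\hat{N}$ has an eigenvector among these
invariants, which is a semi-invariant of $G$ (cf. \cite[\S 2]{CS11b}).

(iii) We may assume that $N$ is a minimal normal subgroup, so that it has no
proper non-trivial characteristic subgroups. A finite subgroup of $\PGL_2(\C)$
with this property is cyclic, $\Z_2\times\Z_2$ or $\A_5$, and (i) leaves only
$N\cong\A_5$. Then the action of $N$ on $\P^n$ lifts to an irreducible
representation of the perfect group $2.\A_5$, whose image together with scalars
generates $\hat{N}$. If $T$ and $T'$ are the two irreducible two-dimensional
representations of $2.\A_5$, then those of dimensions $4$ and $5$ are
$$
T\otimes T',\qquad \Sym^3T,\qquad \Sym^4T.
$$
Each has an invariant of degree $n+1$: the squared determinant of a $2\times 2$
matrix, the discriminant of a binary cubic, and the product of the quadratic
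and cubic invariants of a binary quartic. The scalars in $G$ act trivially in
degree $n+1$, so this is an invariant of $\hat{N}$.

If the image of $\gamma\in G$ centralizes $N$, then the commutator with
$\gamma$ is a homomorphism $2.\A_5\to\C^*$. It is trivial, so $\gamma$ is
scalar by Schur's lemma. Therefore $\bar{G}\subseteq\Aut(\A_5)\cong\SS_5$, and
$|\bar{G}/N|\le 2$. This contradicts (ii).
\end{proof}

\begin{corollary}
\label{corollary:pencil}
A smooth irreducible projective curve with a faithful action of $\bar{G}$
carries no $\bar{G}$-invariant pencil of degree at most $4$.
\end{corollary}

\begin{proof}
Such a pencil gives an equivariant map onto $\P^1$ of degree at most $4$. The
kernel of the action on $\P^1$ has order at most $4$, so it is trivial by
Lemma~\ref{lemma:normal}(i). This contradicts Lemma~\ref{lemma:normal}(iii).
\end{proof}

\section{Exceptionality criterion}
\label{section:criterion}

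In this section $n\ge 1$ is arbitrary unless stated otherwise. Let
$\beta\colon U\to V$ be the blow up of the origin, with exceptional divisor
$F\cong\P^n$. If $B$ is an effective $\Q$-divisor on $V$ of multiplicity $\mu$
at the origin, and $B_U$ is its proper transform, then
\begin{equation}
\label{equation:blow-up}
\beta^*\big(K_V+B\big)=K_U+B_U+(\mu-n)F.
\end{equation}

\begin{remark}
\label{remark:quotient}
If $G$ has no reflections, then $V\to V/G$ is \'etale in codimension one, and
effective $\Q$-divisors on $V/G$ correspond to effective $G$-invariant
$\Q$-divisors on $V$. Divisors over $V/G$ correspond to $G$-orbits of divisors
over $V$, and their log discrepancies differ by positive factors (see the proof
of \cite[Proposition~5.20]{KM98}). So (A) says that for every $G$-invariant lc
pair $(V,B)$ with $B$ effective, the exceptional divisors of log discrepancy
$0$ form at most one $G$-orbit. Here $V$ is regarded as a germ at the origin.
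\end{remark}

The next argument is due to Markushevich and Prokhorov \cite[\S 3]{MP99}.

\begin{lemma}
\label{lemma:B-A}
If $G$ has no reflections, then (B) implies (A).
\end{lemma}

\begin{proof}
Take $(V,B)$ as in Remark~\ref{remark:quotient}. Then $\mu\le n+1$ by
\eqref{equation:blow-up}. The divisor $B_U|_F$ is $\bar{G}$-invariant of degree
$\mu$, and $\lct(\P^n,\bar{G})>1$, so $(F,B_U|_F)$ is klt. By
Theorem~\ref{theorem:inversion}, the pair $(U,F+B_U)$ is plt near $F$. Since
$\mu-n\le 1$, no exceptional divisor other than $F$ has log discrepancy $0$ for
$(V,B)$.
\end{proof}

\begin{lemma}[{cf. \cite[Proposition~2.1]{Pr00}, \cite[\S 3]{CS11}}]
\label{lemma:A-C}
If $G$ has no reflections, then (A) implies (C).
\end{lemma}

\begin{proof}
Suppose that (C) fails. We first find an effective invariant $\Q$-divisor $D$
of degree at most $n+1$ such that $(\P^n,D)$ is not klt. A semi-invariant of
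degree at most $n+1$ gives one at once. If $G$ is not primitive, then it
permutes the summands of a non-trivial decomposition of $V^*$. Choose a summand
$W$, of dimension $e\le n$, whose orbit consists of $s$ summands, so that
$se\le n+1$. Let $\Pi$ be the hyperplane given by a non-zero form in $W$, and
put
$$
D=\frac{n+1}{|G|}\sum_{\gamma\in G}\gamma(\Pi).
$$
Along the linear subspace of codimension $e$ cut out by $W$, this divisor has
multiplicity at least $(n+1)/s\ge e$. So the pair is not klt.

Scale $D$ down until the pair is lc but not klt. Take $m>n+1$ divisible by
$|G|$. The invariant forms of degree $m$ have no common zeros in $\P^n$, as
they include a power of $\prod_{\gamma}\gamma(\ell)$ for each $\ell\in V^*$.
Add to $D$ the divisor of a general such form with coefficient
$(n+1-\deg D)/m<1$. Now $\deg D=n+1$, and the pair is still lc by Bertini's
theorem.

Let $B\subset V$ be the cone over $D$. By \eqref{equation:blow-up}, the log
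pull back of $(V,B)$ is $(U,F+B_U)$. Locally over $\P^n$, this is the product
of $(\P^n,D)$ and $(\C,\{0\})$, so it is lc. Take a divisor $E$ of log
discrepancy $0$ on a log resolution of $(\P^n,D)$. Blowing up $E\times\{0\}$
gives a divisor of log discrepancy $0$ over the origin that is different
from~$F$. Since $F$ is $G$-invariant and also has log discrepancy $0$,
condition (A) fails by Remark~\ref{remark:quotient}.
\end{proof}

We turn to the remaining implication.

\begin{theorem}
\label{theorem:center}
Suppose that (C) holds and (B) fails. Then $\P^n$ contains an irreducible
normal $\bar{G}$-invariant subvariety $S$ with rational singularities such that
\begin{itemize}
\item[(i)] $S$ spans $\P^n$, the action of $\bar{G}$ on $S$ is faithful, and
$1\le\dim S\le n-2$;
\item[(ii)] $H^i(\II_S(k))=0$ for all $i\ge 1$ and $k\ge 1$;
\item[(iii)] $K_S\cdot H^{\dim S-1}<\deg S$.
\end{itemize}
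\end{theorem}

\begin{proof}
As (B) fails, there is an effective invariant $\Q$-divisor $D$ with
$\deg D<n+2$ such that $(\P^n,D)$ is lc but not klt. Let $S$ be a minimal
center, and let $Z$ be the union of its distinct translates
$S=S_1,\ldots,S_r$. They are disjoint by Theorem~\ref{theorem:Kawamata}.

We isolate $Z$ by the usual perturbation of Kawamata and Shokurov. Let $\pi$ be
an equivariant log resolution of $D$ and $\II_Z$, and let $E_i$ run through the
$\pi$-exceptional divisors and the components of the proper transform of $D$.
Denote by $a_i$ the log discrepancy of $E_i$ for $(\P^n,D)$, and by $d_i$ and
$z_i$ the orders of $D$ and $\II_Z$ along $E_i$. These numbers are
non-negative, and $a_i+d_i>0$. We may assume that some $E_i$ with $a_i=0$ maps
onto $S$. Choose $m$ such that $\II_Z(m)$ is globally generated, and a general
hypersurface $M\supset Z$ of degree $m$. For a small rational $\epsilon>0$, put
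$$
c=\min_{z_i>0}\frac{a_i+\epsilon d_i}{z_i},\qquad D'=(1-\epsilon)D+cM.
$$
Since $c\to 0$ as $\epsilon\to 0$, we may assume that $c<1$, that
$\deg D'<n+2$, and that the minimum is attained only when $a_i=0$. By Bertini's
theorem, $\pi$ is a log resolution of $D'$. The log discrepancy of $E_i$ for
$(\P^n,D')$ is $a_i+\epsilon d_i-cz_i\ge 0$, and it vanishes exactly when $E_i$
attains the minimum. The image of such an $E_i$ is a center of $(\P^n,D)$ lying
in $Z$, so it is one of the $S_j$. All $S_j$ occur, because the numbers
$a_i,d_i,z_i$ are constant on $\bar{G}$-orbits. Thus $(\P^n,D')$ is lc, the
union of its centers is $Z$, and Theorem~\ref{theorem:Nadel} applies to
$\II_Z$.

In particular, the restriction map
$$
V^*=H^0\big(\OO_{\P^n}(1)\big)\longrightarrow
\bigoplus_{j=1}^{r}H^0\big(\OO_{S_j}(1)\big)
$$
is surjective. It is injective because $V$ is irreducible. The summands are
non-zero and are permuted by $G$, so $r=1$ by primitivity. Hence $S=Z$ is
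invariant, satisfies~(ii), and spans $\P^n$. It is therefore not a point. The
action on $S$ is faithful, because the fixed locus of a non-trivial element of
$\bar{G}$ is a finite union of proper linear subspaces. If $S$ were a
hypersurface, it would have coefficient $1$ in $D$, and so $\deg S\le n+1$,
contrary to (C). Finally, (iii) follows from Theorem~\ref{theorem:Kawamata},
since $\deg D-n-1<1$.
\end{proof}

The bounds on $\dim S$ give

\begin{corollary}
\label{corollary:n-2}
If $n\le 2$, then (C) implies (B).
\end{corollary}

For $S$ as in Theorem~\ref{theorem:center} and every $k\ge 1$, assertion (ii)
shows that
\begin{equation}
\label{equation:Hilbert}
h^0\big(\II_S(k)\big)=\binom{n+k}{n}-\chi\big(\OO_S(kH)\big).
\end{equation}

\begin{lemma}
\label{lemma:curve}
In Theorem~\ref{theorem:center}, suppose that $n\in\{3,4\}$ and that $S$ is a
curve of genus~$g$. Then the linear system $|(n+1)H|$ on $S$ has no
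$\bar{G}$-invariant member, and
$$
\deg S=n+g,\qquad h^0\big(\II_S(2)\big)=\binom{n}{2}-g,\qquad 3\le g\le n+1.
$$
\end{lemma}

\begin{proof}
The restriction $H^0(\OO_{\P^n}(n+1))\to H^0(\OO_S(n+1))$ is a surjection of
representations of a finite group, so it splits. An invariant member of
$|(n+1)H|$ would thus lift to a semi-invariant of degree $n+1$.

The curve $S$ is smooth, and $h^0(\II_S(1))=0$. The two equalities follow from
\eqref{equation:Hilbert} and Riemann--Roch for $k=1$ and $k=2$. By
Theorem~\ref{theorem:center}(iii) we have $2g-2<n+g$, that is, $g\le n+1$. If
$g=0$ or $g=2$, then $S$ has an invariant pencil of degree $1$ or $2$, contrary
to Corollary~\ref{corollary:pencil}. If $g=1$, then
Remark~\ref{remark:Wronskian} with $L=H$ gives an invariant member of
$|(n+1)H|$.
\end{proof}

\section{Four-dimensional case}
\label{section:4}

Only one kind of center in $\P^3$ survives Lemma~\ref{lemma:curve}.

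\begin{theorem}
\label{theorem:n-3}
If $n=3$, then (C) implies (B).
\end{theorem}

\begin{proof}
Otherwise Theorem~\ref{theorem:center} provides a curve $S$. By
Lemma~\ref{lemma:curve} we have $g\ge 3$ and $3-g=h^0(\II_S(2))\ge 0$, so $g=3$
and $\deg S=6$. The invariant class $L=2H-2K_S$ has degree~$4$. If
$L\not\sim K_S$, then $h^0(L)=2$ by Riemann--Roch, contrary to
Corollary~\ref{corollary:pencil}. Hence $2H\sim 3K_S$. The Wronskian of $K_S$,
which is the divisor of Weierstrass points, is then an invariant member of
$|6K_S|=|4H|$ by Remark~\ref{remark:Wronskian}. This contradicts
Lemma~\ref{lemma:curve}.
\end{proof}

\section{Five-dimensional case}
\label{section:5}

This section is devoted to the last case of Theorem~\ref{theorem:main}.

\begin{theorem}
\label{theorem:n-4}
If $n=4$, then (C) implies (B).
\end{theorem}

Assume that $n=4$ and that (C) holds. Recall that $G\subset\SL_5(\C)$ contains
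the group $\boldsymbol{\mu}_5$ of scalar matrices, and
$\bar{G}=G/\boldsymbol{\mu}_5$. The next lemma takes the place of Brauer's
classification. The argument with a Sylow subgroup in its proof is a classical
one for linear groups of prime degree (cf. \cite{Br67}).

\begin{lemma}
\label{lemma:small}
Let $W$ be a representation of $G$ on which $\boldsymbol{\mu}_5$ acts by a
non-trivial character. If $1\le\dim W\le 3$, then $W$ has a one-dimensional
subrepresentation.
\end{lemma}

\begin{proof}
If not, then $W$ is irreducible of dimension $2$ or $3$. The character $\det W$
is non-trivial on $\boldsymbol{\mu}_5$. After twisting $V$ and $W$ by suitable
powers of it, we may regard both as linear representations of $\bar{G}$. No
non-trivial element of $\bar{G}$ is scalar on $V$.

Let $P$ be a Sylow $5$-subgroup of $\bar{G}$. It is non-trivial by
Lemma~\ref{lemma:normal}(i). Its center is not scalar, so $V$ is reducible
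under $P$. As the degrees of irreducible representations of $P$ are powers of
$5$, the group $P$ is diagonalizable, and hence lies in its centralizer $C$. By
Theorem~\ref{theorem:characters}(ii), all non-trivial elements of $C$ have
trace zero on $V$. Thus $5/|C|=\dim V^C$ is an integer. It follows that $C=P$
is generated by an element $\sigma$ of order $5$, and the second orthogonality
relation reads
\begin{equation}
\label{equation:orthogonality}
\sum_{\psi}|\psi(\sigma)|^2=5,
\end{equation}
where $\psi$ runs through the irreducible characters of $\bar{G}$.

By Lemma~\ref{lemma:normal}(i), every non-trivial normal subgroup $N$ contains
$P$. In particular, $\sigma$ lies in the commutator subgroup and has
determinant $1$ on $W$. By the Frattini argument, the normalizer of $P$ maps
onto $\bar{G}/N$. Since $C=P$, the group $\bar{G}/N$ is a subquotient of
$\Aut(P)\cong\Z_4$, so it is cyclic. But the image of $\bar{G}$ in $\PGL(W)$ is
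not cyclic, as $W$ is irreducible. Hence $\bar{G}$ embeds into $\PGL(W)$. Now
Lemma~\ref{lemma:normal}(iii) shows that $\dim W=3$ and that $\bar{G}$
preserves no smooth conic in $\P(W)$. An irreducible self-dual representation
of odd dimension is orthogonal, so $W\not\cong W^*$. Thus the character $\psi$
of $W$ is not real, and neither are its Galois conjugates.

The eigenvalues of $\sigma$ on $W$ are $(\xi,\xi,\xi^3)$ or $(1,\xi,\xi^{-1})$
for a primitive fifth root of unity $\xi$. In the first case
$|\psi(\sigma)|^2=5+4\,\mathrm{Re}(\xi^2)$, which exceeds $5$ once $\psi$ is
replaced by a suitable Galois conjugate. In the second case $\psi$ and some
Galois conjugate $\psi'$ take the two values $(1\pm\sqrt{5})/2$ at $\sigma$.
Then $\psi,\bar{\psi},\psi',\bar{\psi}'$ are four distinct irreducible
characters, and together they contribute $6$ to the sum. Both cases contradict
\eqref{equation:orthogonality}.
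\end{proof}

Suppose that (B) fails, and take $S$ from Theorem~\ref{theorem:center}.
Lemma~\ref{lemma:small} and (C) give
\begin{equation}
\label{equation:gap}
h^0\big(\II_S(k)\big)\notin\{1,2,3\}\qquad\text{for $k=2$ and $k=3$.}
\end{equation}
If $S$ were a curve, then Lemma~\ref{lemma:curve} would give
$h^0(\II_S(2))=6-g\in\{1,2,3\}$. So $S$ is a surface. Put $d=\deg S$, and let
$\tilde{S}\to S$ be the minimal resolution. Since the singularities of $S$ are
rational, the cohomology of $\OO_S(kH)$ can be computed on $\tilde{S}$.

\begin{lemma}
\label{lemma:surface}
One has $d\in\{5,6\}$, all plurigenera of $\tilde{S}$ vanish, and
$$
\chi(\OO_S)=d-5,\qquad h^0\big(\II_S(3)\big)=10-d,\qquad
h^0\big(\II_S(4)\big)=35-3d.
$$
\end{lemma}

\begin{proof}
The surface $S$ and its general hyperplane section are irreducible and span
$\P^4$ and $\P^3$, so neither lies on a reducible quadric in its span. Hence
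$H^0(\II_S(2))$ restricts injectively to a general hyperplane, and then to a
general plane in it. This plane contains three non-collinear points of $S$.
Therefore $h^0(\II_S(2))\le 3$, and so $h^0(\II_S(2))=0$ by
\eqref{equation:gap}.

By \eqref{equation:Hilbert}, the polynomial
$$
\chi\big(\OO_S(kH)\big)=\chi(\OO_S)+\frac{k^2}{2}\,d-\frac{k}{2}\,K_S\cdot H
$$
takes the values $5$ and $15$ at $k=1$ and $k=2$. This means that
$\chi(\OO_S)=d-5$ and $K_S\cdot H=3d-20$. Its values at $k=3$ and $k=4$ are
then $d+25$ and $3d+35$, and \eqref{equation:Hilbert} gives the other two
formulas.

Theorem~\ref{theorem:center}(iii) says that $3d-20<d$, so $d\le 9$. Adjunction
for a general hyperplane section gives $4d-20\ge -2$, so $d\ge 5$. The values
$7$, $8$ and $9$ are excluded by \eqref{equation:gap} with $k=3$. Finally,
$K_{\tilde{S}}$ has negative intersection $3d-20$ with the pull back of $H$,
which is nef, so the plurigenera vanish.
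\end{proof}

In particular, $H^2(\OO_S)=0$.

\begin{lemma}
\label{lemma:sextic}
The degree of $S$ is not $6$.
\end{lemma}

\begin{proof}
Suppose that $d=6$. We have $H^1(\II_S(2))=H^2(\II_S(1))=0$ by
Theorem~\ref{theorem:center}(ii). Moreover, $H^3(\II_S)\cong H^2(\OO_S)=0$ and
$H^4(\II_S(-1))\cong H^4(\OO_{\P^4}(-1))=0$. By Theorem~\ref{theorem:Mumford},
the map
$$
V^*\otimes H^0\big(\II_S(3)\big)\longrightarrow H^0\big(\II_S(4)\big)
$$
is surjective, so its kernel has dimension $5\cdot 4-17=3$. The group
$\boldsymbol{\mu}_5$ acts on the kernel as it does on quartic forms. By
Lemma~\ref{lemma:small}, the kernel contains a $G$-invariant line. A generator
of this line is a non-zero linear map $V\to H^0(\II_S(3))$ whose kernel is
$G$-invariant. Since $V$ is irreducible, this map is injective. But its target
has dimension $4$.
\end{proof}

\begin{lemma}
\label{lemma:quintic}
The degree of $S$ is not $5$.
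\end{lemma}

\begin{proof}
Suppose that $d=5$. Then $\chi(\OO_S)=0$, so $h^1(\OO_{\tilde{S}})=1$. A smooth
projective surface whose plurigenera all vanish is ruled, by Enriques' theorem
\cite[Chapter~VI]{Be96}. So the Albanese map of $\tilde{S}$ is a
$\bar{G}$-equivariant morphism onto an elliptic curve $E$ with general fiber
$\P^1$. The kernel of the action on $E$ acts faithfully on a general fiber, so
it is trivial by Lemma~\ref{lemma:normal}(iii).

Thus $\bar{G}\subset\Aut(E)$. The translations in $\bar{G}$ form an abelian
normal subgroup $N$ with cyclic quotient. By Lemma~\ref{lemma:normal}(i), the
group $\bar{G}$ is not cyclic, so $N$ is non-trivial and $\hat{N}$ is
irreducible. Since $\hat{N}$ is nilpotent, it is monomial in some coordinates
$x_0,\ldots,x_4$ by Theorem~\ref{theorem:characters}(iii). The induced subgroup
of $\SS_5$ is abelian and transitive. Hence it is generated by a $5$-cycle,
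which is an even permutation. As $\hat{N}\subset\SL_5(\C)$, the quintic
$x_0x_1x_2x_3x_4$ is $\hat{N}$-invariant. This contradicts
Lemma~\ref{lemma:normal}(ii).
\end{proof}

By Lemmas~\ref{lemma:surface}, \ref{lemma:sextic} and~\ref{lemma:quintic}, the
subvariety $S$ does not exist. This proves Theorem~\ref{theorem:n-4}.

\end{document}
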